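\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{assumptionstar}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Exit times of discretely observed It\^o processes:\\ a short proof of the $\mathbf{L}_1$-convergence rate $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard, Geiss and Gobet proved that the exit time of a continuous It\^o process is approximated in $\mathbf{L}_1$, with order $1/2$, by the exit time of a nearby process observed on a grid, even on an unbounded horizon. We give a short proof. It\^o's formula for a parabola bounds the delay until any stopping time in terms of the depth reached outside the domain. A geometric tail estimate shows that, up to the discrete exit time, this depth is of the order of the square root of the mesh. The abstract theorem and its applications to the Euler scheme follow, under somewhat weaker assumptions.
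\end{abstract}

\noindent{\bf Key words:} Exit time; Euler scheme; Strong error; Overshoot.

\smallskip
\noindent{\bf AMS subject classifications:} 65C30; 60H35; 60G40.

\section{Introduction}

This note concerns the error made when the first exit time $\theta$ of a continuous process from an open set is replaced by the first time $\bar\theta$, on a grid of mesh $|\bar\pi|$, at which an approximation of the process is found outside the set. Strong bounds on this error are needed for backward equations in a domain \cite{BM,SW} and for multilevel Monte Carlo methods \cite{HMRSY,GB}. The earlier results fall into three groups.

\medskip
a. The weak error of the discretely stopped Euler scheme has order $1/2$, and in general no better \cite{G,GM10}. The upper bound extends to It\^o processes \cite{GM07}. The decisive quantity in this analysis is the overshoot beyond the boundary.

\smallskip
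b. On a finite horizon, the strong order $1/2-\eps$ was obtained in \cite{BM}. For elliptic diffusions the loss is only logarithmic in \cite{HMRSY,GB}, which rely on the equation solved by the mean exit time and on weak error bounds. Adaptive schemes of higher order are studied in \cite{HR}, and the exit times of two continuously observed diffusions are compared in \cite{D,CRZ}.

\smallskip
c. The sharp bound $\E|\theta-\bar\theta|=O(|\bar\pi|^{1/2})$ is due to Bouchard, Geiss and Gobet \cite{BGG}, who require neither a Markov property nor a bounded horizon. To our knowledge theirs has remained the only proof in this generality. They first estimate the continuous exit time, using a change of measure. A time change then shows that a process sitting on the boundary is outside at the next grid point with a probability bounded from below. Finally, a recursion adds up the successive returns to the boundary.

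\medskip
We replace these three steps by two elementary inequalities. Let $P$ be the signed distance to the boundary, positive inside the domain, and call the maximum of $P^-$ over a time interval the \emph{depth}. Lemma \ref{lem:barrier} bounds the delay until an \emph{arbitrary} stopping time, truncated at $1$, in terms of the initial distance and the expected depth. Lemma \ref{lem:depth} shows that the depth up to the discrete exit time is $O(|\bar\pi|^{1/2})$. The reason is that a process which is outside by a large multiple of $|\bar\pi|^{1/2}$ only has to stay roughly where it is to be caught at the next grid point, and this needs no non-degeneracy. We obtain the main theorem of \cite{BGG} in its abstract form (Theorem \ref{thm:main}) and for the Euler scheme (Theorem \ref{thm:euler}). Bounded and unbounded horizons are treated together, and the mesh need not be small.

Several ingredients are borrowed. The setting comes from \cite{BGG}. So does the reduction of the error to the delay after the first of the two exits, an idea also found in \cite{D,BM}. Lemma \ref{lem:moments} is a variant of \cite[Lemma 2.8]{BGG}, which goes back to \cite[Chapter III]{F}. Quadratic test functions are used for this problem in \cite{BM,BGG}, and concave barriers are classical in boundary gradient estimates \cite[Chapter 14]{GT}. The closest relative of Lemma \ref{lem:depth} is the tightness of the overshoot in \cite{GM10}, obtained there for the Euler scheme at a non-characteristic boundary. Our proof of it follows the familiar pattern of good-$\lambda$ inequalities \cite{B}. No result of these works is used without proof.

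\medskip
Section \ref{sec:moments} contains the estimates for a single process. Section \ref{sec:error} derives the error bounds, and the Appendix supplies two computations for the Euler scheme. Statements of \cite{BGG} are numbered as in the arXiv version.

\medskip
We work with a filtration $(\Fc_t)_{t\ge0}$ satisfying the usual conditions and a $d$-dimensional $(\Fc_t)$-Brownian motion $W$. The set of a.s.\ finite stopping times is $\Tc$, and $\E_\tau$, $\P_\tau$ indicate conditioning on $\Fc_\tau$. We put $x^\pm:=\max(\pm x,0)$ and $\inf\emptyset:=\infty$. Time intervals are subsets of $\R_+$, and $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm.

\section{Moment bounds for continuous and discrete exit times}\label{sec:moments}

\subsection{Assumptions}

The set $\pi$ of observation times is either a grid $0=t_0<t_1<\cdots$ with $t_n\to\infty$ and mesh $|\pi|:=\sup_n(t_{n+1}-t_n)\le1$, or it is $\R_+$, in which case $|\pi|:=0$. Thus every interval $[t,t+|\pi|]$ meets $\pi$. We write $\phi_t:=\max\{s\in\pi:s\le t\}$.

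The domain enters only through a continuous real process $P$, which is positive exactly when the state is inside. For $\tau\in\Tc$ the two exit times and the corresponding delays are
\begin{align*}
\theta(\tau)&:=\inf\{t\ge\tau:P_t\le0\}, & S(\tau)&:=\theta(\tau)-\tau,\\
\theta^\pi(\tau)&:=\inf\{t\ge\tau:t\in\pi,\ P_t\le0\}, & S^\pi(\tau)&:=\theta^\pi(\tau)-\tau.
\end{align*}
Note that $S(\tau)\le S^\pi(\tau)$. We fix constants $L\ge1$, $0<r<L^{-3}/4$ and $K\ge0$.

\begin{assumptionstar}[{\bf I}: It\^o dynamics]
$P_0$ is deterministic and $dP_t=b_t\,dt+a_t^\top dW_t$, where $b$ and $a$ are predictable, $|b|\le L$ and $|a|\le L\sqrt d$.
\end{assumptionstar}

\begin{assumptionstar}[{\bf N}: little degenerate time near the boundary]
For all $\tau\in\Tc$,
\[
\E_\tau\int_\tau^{\tau+1}\1_{\{|P_t|\le r,\ |a_t|<1/L\}}\,dt\le K|\pi|.
\]
\end{assumptionstar}

\begin{assumptionstar}[{\bf L}: bounded mean delay]
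$\E_\tau[S^\pi(\tau)]\le L$ for all $\tau\in\Tc$.
\end{assumptionstar}

\begin{remark}\label{rem:BGG}
These conditions follow from those of \cite{BGG}. There $Z$ is a continuous adapted process in a metric space, started at a point of an open set $\Oc$, and $P=\delta(Z)$. The function $\delta$ is Lipschitz, positive on $\Oc$, zero on $\partial\Oc$ and negative elsewhere. Hence $P_0>0$, and $Z_t\notin\Oc$ if and only if $P_t\le0$. Condition {\bf(L)} is assumed as above, and $P$ is an It\^o process with $(P,b,a)\in[-L,L]^{d+2}$, which gives {\bf(I)}. With $\gamma(t,s)$ the distance between $Z_t$ and $Z_s$, the two remaining hypotheses are that, almost surely,
\[
|P_t|\vee\gamma(t,\phi_t)\le r\ \Longrightarrow\ |a_t|\ge1/L\qquad(t\ge0),
\]
and that, for some locally bounded function $\kappa$,
\[
\P_\tau\Big[\sup_{\tau\le t\le\tau+T}\gamma(t,\phi_t\vee\tau)>\rho\Big]\le\kappa(T,\rho)|\pi|\qquad(\tau\in\Tc,\ T\ge0,\ \rho>0).
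\]
Let $B$ be the last event for $T=1$ and $\rho=r$. Since $\phi_t\ge\tau$ for $t\ge\tau+|\pi|$, the integral in {\bf(N)} is at most $|\pi|+\1_B$. So {\bf(N)} holds with $K=1+\kappa(1,r)$.
\end{remark}

\subsection{The estimate near the boundary}

\begin{theorem}\label{thm:delay}
Under {\bf(I)} and {\bf(N)} there is a $c=c(r,L,d,K)$ such that, for all $\tau\in\Tc$,
\begin{align*}
\E_\tau[S(\tau)\wedge1]&\le c\,\big(P_\tau+|\pi|\big)\1_{\{P_\tau>0\}},\\
\E_\tau[S^\pi(\tau)\wedge1]&\le c\,\big(|P_\tau|+|\pi|^{1/2}\big).
\end{align*}
If {\bf(L)} holds too and $p\ge1$ is an integer, then $\E_\tau[S(\tau)^p]$ and $\E_\tau[S^\pi(\tau)^p]$ obey the same respective bounds, with $2\,p!\,L^pc$ in place of $c$.
\end{theorem}

This contains Theorems 2.3 and 2.4 of \cite{BGG}. It results from the three independent lemmas below.

\subsection{A Freidlin type inequality}

\begin{lemma}\label{lem:moments}
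Assume {\bf(L)}, let $\tau\in\Tc$, and let $S$ be $S(\tau)$ or $S^\pi(\tau)$. Then $\E_\tau[S^p]\le2\,p!\,L^p\,\E_\tau[S\wedge1]$ for all integers $p\ge1$.
\end{lemma}

\begin{proof}
On the event $\{S>t\}\in\Fc_{\tau+t}$, the variable $S-t$ is the delay counted from $\tau+t$. Therefore {\bf(L)} gives
\[
\E_\tau[(S-t)^+]\le L\,\P_\tau[S>t],\qquad t\ge0.
\]
Taking $t=1$ yields $\E_\tau[S]\le(1+L)\,\E_\tau[S\wedge1]$. Integrating against $p(p+1)t^{p-1}dt$ yields $\E_\tau[S^{p+1}]\le(p+1)L\,\E_\tau[S^p]$. The claim follows by induction.
\end{proof}

\subsection{An a-priori bound in terms of the depth}

For $\tau\in\Tc$ and a stopping time $\zeta\ge\tau$, possibly infinite, define the depth
\[
m(\tau,\zeta):=\sup_{t\in[\tau,\zeta]}P_t^-.
\]

\begin{lemma}\label{lem:barrier}
Assume {\bf(I)} and {\bf(N)}, and let $c_0:=r^2\wedge(L^{-2}-4rL)>0$. For all such $\tau$ and $\zeta$,
\[
c_0\,\E_\tau[(\zeta-\tau)\wedge1]\le2rP_\tau^++4r\,\E_\tau[m(\tau,\zeta)]+K|\pi|.
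\]
\end{lemma}

\begin{proof}
On $\{|P_\tau|\ge r\}$ the right-hand side is at least $2r^2$, so we work on $\{|P_\tau|<r\}$. Put
\[
\xi:=\zeta\wedge(\tau+1)\wedge\inf\{t\ge\tau:|P_t|\ge r\}.
\]
Either $\xi=\zeta\wedge(\tau+1)$ or $|P_\xi|=r$. In both cases
\begin{equation}\label{eq:cases}
(\zeta-\tau)\wedge1\le(\xi-\tau)+P_\xi^2/r^2.
\end{equation}
The parabola $f(x):=2rx-x^2$ satisfies
\begin{equation}\label{eq:parabola}
x^2-4rx^-\le f(x)\le2rx^+\qquad\text{for }|x|\le r.
\end{equation}
On $[\tau,\xi]$ we have $|P|\le r$, so $f(P)$ has a bounded diffusion coefficient and the drift
\[
2(r-P_t)b_t-|a_t|^2\le-(L^{-2}-4rL)+\1_{\{|a_t|<1/L\}}.
\]
It\^o's formula and {\bf(N)} thus give
\[
(L^{-2}-4rL)\,\E_\tau[\xi-\tau]+\E_\tau[f(P_\xi)]\le f(P_\tau)+K|\pi|.
\]
By \eqref{eq:parabola} this implies
\[
c_0\,\E_\tau\big[(\xi-\tau)+P_\xi^2/r^2\big]\le2rP_\tau^++4r\,\E_\tau[P_\xi^-]+K|\pi|.
\]
It remains to use \eqref{eq:cases} and $P_\xi^-\le m(\tau,\zeta)$.
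\end{proof}

\subsection{The depth before the discrete exit, and proof of Theorem \ref{thm:delay}}

\begin{lemma}\label{lem:depth}
Under {\bf(I)}, every $\tau\in\Tc$ satisfies
\[
\E_\tau[m(\tau,\theta^\pi(\tau))]\le P_\tau^-+18L\sqrt{d|\pi|}.
\]
\end{lemma}

\begin{proof}
If $\pi=\R_+$, the depth equals $P_\tau^-$ by continuity. Otherwise let $\eps:=6L\sqrt{d|\pi|}$. For a stopping time $\eta$, Doob's inequality shows that, on $\{\eta<\infty\}$,
\begin{equation}\label{eq:osc}
\E_\eta\Big[\sup_{t\in[\eta,\eta+|\pi|]}|P_t-P_\eta|\Big]\le L|\pi|+2L\sqrt{d|\pi|}\le\frac\eps2.
\end{equation}
For $k\ge1$ consider the levels and stopping times
\[
\ell_k:=-P_\tau^--k\eps,\qquad\eta_k:=\inf\{t\in[\tau,\theta^\pi(\tau)]:P_t\le\ell_k\}.
\]
Suppose that $\eta_k<\infty$, so that $P_{\eta_k}=\ell_k\le-\eps$, and that $|P-P_{\eta_k}|<\eps$ on $[\eta_k,\eta_k+|\pi|]$. Then $\ell_{k+1}<P<0$ on this interval. As the interval meets $\pi$, we get $\theta^\pi(\tau)\le\eta_k+|\pi|$, and hence $\eta_{k+1}=\infty$. By \eqref{eq:osc} and Markov's inequality,
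\[
\P_\tau[\eta_{k+1}<\infty]\le\tfrac12\,\P_\tau[\eta_k<\infty].
\]
The number $N$ of finite $\eta_k$ therefore has $\E_\tau[N]\le2$. Finally, $m(\tau,\theta^\pi(\tau))\le P_\tau^-+(N+1)\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
On $\{P_\tau\le0\}$ we have $S(\tau)=0$, and on $\{P_\tau>0\}$ we have $m(\tau,\theta(\tau))=0$. So the first bound is Lemma \ref{lem:barrier} with $\zeta=\theta(\tau)$. The second is Lemma \ref{lem:barrier} with $\zeta=\theta^\pi(\tau)$, combined with Lemma \ref{lem:depth} and $|\pi|\le|\pi|^{1/2}$. Lemma \ref{lem:moments} gives the last assertion.
\end{proof}

\section{The $\mathbf{L}_1$-error of exit time approximations}\label{sec:error}

\subsection{The abstract bound}

Let $P$ be observed on $\R_+$, with $P_0>0$, and let a second process $\bar P$ be observed on a grid $\bar\pi$. Their exit times are
\[
\theta:=\inf\{t\ge0:P_t\le0\},\qquad\bar\theta:=\inf\{t\in\bar\pi:\bar P_t\le0\}.
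\]
Given a stopping time $\upsilon$ with values in $[0,\infty]$, we set
\[
\vartheta:=\theta\wedge\bar\theta\wedge\upsilon,\qquad R:=|\theta\wedge\upsilon-\bar\theta\wedge\upsilon|.
\]

\begin{theorem}\label{thm:main}
Let $(P,\R_+)$ and $(\bar P,\bar\pi)$ satisfy {\bf(I)} and {\bf(N)}. Suppose that
\begin{enumerate}[\rm(i)]
\item both satisfy {\bf(L)}, or
\item $\upsilon\le T$ for a constant $T$.
\end{enumerate}
Then, for every integer $p\ge1$,
\[
\E[R^p]\le c_p\,\big(\E|P_\vartheta-\bar P_\vartheta|+|\bar\pi|^{1/2}\big),
\]
where $c_p$ depends only on $(r,L,d,K,p)$ and, in case {\rm(ii)}, on $T$. In particular, if $\E|P_\tau-\bar P_\tau|\le\rho|\bar\pi|^{1/2}$ for all $\tau\in\Tc$ with $\tau\le\theta\wedge\upsilon$, then
\[
\E[R^p]\le c_p(1+\rho)\,|\bar\pi|^{1/2}.
\]
\end{theorem}

By Remark \ref{rem:BGG}, the last assertion in case (i) contains \cite[Theorem 3.1]{BGG}.

\begin{proof}
In both cases $\vartheta\in\Tc$, and $R$ vanishes outside $A:=\{\vartheta<\upsilon\}\in\Fc_\vartheta$. On $A$, either $\vartheta=\theta$ and $P_\vartheta=0$, or $\vartheta=\bar\theta<\theta$ and $\bar P_\vartheta\le0<P_\vartheta$. Hence
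\begin{equation}\label{eq:signs}
|P_\vartheta|+|\bar P_\vartheta|=|P_\vartheta-\bar P_\vartheta|\qquad\text{on }A.
\end{equation}
Since $\vartheta\le\theta\wedge\bar\theta$, the variables $S:=\theta-\vartheta$ and $\bar S:=\bar\theta-\vartheta$ are the delays of $(P,\R_+)$ and $(\bar P,\bar\pi)$ counted from $\vartheta$, and $R\le S\vee\bar S$. In case (i) we use $R^p\le S^p+\bar S^p$. In case (ii) we have $R\le T$ and use $R^p\le(1\vee T)^p(S\wedge1+\bar S\wedge1)$. Either way, Theorem \ref{thm:delay} gives
\[
\E_\vartheta[R^p]\le c_p\,\big(|P_\vartheta|+|\bar P_\vartheta|+|\bar\pi|^{1/2}\big)\1_A.
\]
Insert \eqref{eq:signs} and take expectations.
\end{proof}

\subsection{Application to the Euler scheme}

Let $\Oc\subset\R^d$ be open and $x_0\in\Oc$. From now on $\phi$ refers to $\bar\pi$. Consider a diffusion and its Euler scheme,
\begin{align*}
X_t&=x_0+\int_0^t\mu(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\\
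\bar X_t&=x_0+\int_0^t\mu(\bar X_{\phi_s})\,ds+\int_0^t\sigma(\bar X_{\phi_s})\,dW_s,
\end{align*}
under the hypotheses of \cite[Section 3.2]{BGG}.

\begin{assumption}\label{ass:sde}
The coefficients $\mu$ and $\sigma$ are Lipschitz with constants $L_\mu,L_\sigma\in(0,L]$, and $|\mu|+|\sigma|\le L$. There is a bounded $\delta\in C_b^2(\R^d)$, positive on $\Oc$, zero on $\partial\Oc$ and negative elsewhere, whose gradient (a row vector) satisfies $|\nabla\delta|\le1$ on $\R^d$ and $|\nabla\delta\,\sigma|\ge2/L$ on $\{|\delta|\le r\}$.
\end{assumption}

We take $P:=\delta(X)$ and $\bar P:=\delta(\bar X)$ and keep the notation $\theta,\bar\theta,\upsilon,\vartheta,R$. For $Y\in\{X,\bar X\}$ and $\tau\le\tau'$ in $\Tc$, the It\^o isometry gives
\begin{equation}\label{eq:incr}
\E_\tau|Y_{\tau'}-Y_\tau|^2\le2L^2\,\E_\tau\big[(\tau'-\tau)^2+(\tau'-\tau)\big].
\end{equation}

\begin{theorem}\label{thm:euler}
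Let Assumption \ref{ass:sde} hold. Suppose that
\begin{enumerate}[\rm(i)]
\item $(P,\R_+)$ and $(\bar P,\bar\pi)$ satisfy {\bf(L)}, and there are $\rho>0$ and $\beta>4L_\mu+6L_\sigma^2$ with $\P[\theta\wedge\upsilon\ge k]\le\rho e^{-\beta k}$ for $k=0,1,\dots$, or
\item $\upsilon\le T$ for a constant $T$.
\end{enumerate}
Then there are constants $C_p$ and $C$, independent of $\bar\pi$, such that for all integers $p\ge1$
\[
\E|\theta\wedge\upsilon-\bar\theta\wedge\upsilon|^p\le C_p|\bar\pi|^{1/2},\qquad
\big(\E|X_{\theta\wedge\upsilon}-\bar X_{\bar\theta\wedge\upsilon}|^2\big)^{1/2}\le C|\bar\pi|^{1/4}.
\]
\end{theorem}

Case (i) contains \cite[Theorem 3.7]{BGG}, where the stronger condition $\beta>\frac{qd}{q-1}(6L_\mu+3qL_\sigma^2)$ is imposed for some $q\ge4$. Case (ii) contains \cite[Theorem 3.9]{BGG}.

\begin{proof}
Fix $\lambda>4L_\mu+6L_\sigma^2$, with $\lambda<\beta$ in case (i). Then $\E[e^{\lambda\vartheta}]\le\E[e^{\lambda(\theta\wedge\upsilon)}]<\infty$. The Cauchy--Schwarz inequality and Lemma \ref{lem:strong} give
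\begin{equation}\label{eq:close}
\E|X_\vartheta-\bar X_\vartheta|^2\le\E\big[e^{\lambda\vartheta}\big]^{1/2}\,\E\big[e^{-\lambda\vartheta}|X_\vartheta-\bar X_\vartheta|^4\big]^{1/2}\le C|\bar\pi|.
\end{equation}
By Lemma \ref{lem:verify}, Theorem \ref{thm:main} applies; enlarging $L$ preserves {\bf(L)}. As $|P_\vartheta-\bar P_\vartheta|\le|X_\vartheta-\bar X_\vartheta|$, the first bound follows. For the second, write
\[
X_{\theta\wedge\upsilon}-\bar X_{\bar\theta\wedge\upsilon}=(X_\vartheta-\bar X_\vartheta)+(X_{\theta\wedge\upsilon}-X_\vartheta)-(\bar X_{\bar\theta\wedge\upsilon}-\bar X_\vartheta).
\]
The first term is controlled by \eqref{eq:close}. The other two are increments over intervals of length at most $R$. By \eqref{eq:incr} their second moments are at most $2L^2\,\E[R^2+R]\le2L^2(C_1+C_2)|\bar\pi|^{1/2}$.
\end{proof}

\appendix
\section{Appendix: two estimates for the Euler scheme}

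Assumption \ref{ass:sde} is in force, and $g_t:=|\bar X_t-\bar X_{\phi_t}|$.

\begin{lemma}\label{lem:verify}
The pairs $(P,\R_+)$ and $(\bar P,\bar\pi)$ satisfy {\bf(I)} and {\bf(N)} with constants $L'\ge L$, $r'$ and $K$ that do not depend on $\bar\pi$.
\end{lemma}

\begin{proof}
By It\^o's formula, {\bf(I)} holds with $L':=L+L^2\sup|\nabla^2\delta|$, and the diffusion coefficients are
\[
a_t^\top=\nabla\delta(X_t)\sigma(X_t),\qquad\bar a_t^\top=\nabla\delta(\bar X_t)\sigma(\bar X_{\phi_t}).
\]
Take $r':=\min\{r,(L')^{-3}/8\}$. For $P$ the integrand in {\bf(N)} is zero. If $|\bar P_t|\le r'$, then $|\bar a_t|\ge2/L-Lg_t$, so for $\bar P$ the integrand is at most $\1_{\{g_t>L^{-2}\}}\le L^4g_t^2$. Let $\tau\in\Tc$ and $u\ge|\bar\pi|$. The time $\phi_{\tau+u}$ is $\Fc_\tau$-measurable and not smaller than $\tau$, hence a stopping time. Thus \eqref{eq:incr} gives $\E_\tau[g_{\tau+u}^2]\le4L^2|\bar\pi|$. Integrating over $u\in[|\bar\pi|,1]$, and bounding the integrand by $1$ for $u<|\bar\pi|$, we obtain {\bf(N)} with $K=1+4L^6$.
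\end{proof}

\begin{lemma}\label{lem:strong}
For $\lambda>4L_\mu+6L_\sigma^2$ there is a $C$, independent of $\bar\pi$, such that $\E[e^{-\lambda\tau}|X_\tau-\bar X_\tau|^4]\le C|\bar\pi|^2$ for all $\tau\in\Tc$.
\end{lemma}

\begin{proof}
Let $y_t:=|X_t-\bar X_t|$, so that $|X_t-\bar X_{\phi_t}|\le y_t+g_t$. By It\^o's formula and Young's inequality, the drift of $y_t^4$ is at most
\[
4L_\mu\,y_t^3(y_t+g_t)+6L_\sigma^2\,y_t^2(y_t+g_t)^2\le\lambda y_t^4+C'g_t^4,
\]
where $C'=C'(\lambda,L_\mu,L_\sigma)$. Localization and Fatou's lemma then give
\[
\E[e^{-\lambda\tau}y_\tau^4]\le C'\int_0^\infty e^{-\lambda t}\,\E[g_t^4]\,dt.
\]
Since $g_t\le L|\bar\pi|+L|W_t-W_{\phi_t}|$, we have $\E[g_t^4]\le C''(L,d)\,|\bar\pi|^2$ for all $t$.
\end{proof}

\end{document}
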